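\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfe}{{\boldsymbol{e}}}
\newcommand{\bfv}{{\boldsymbol{v}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\diag}{\operatorname{diag}}
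\newcommand{\res}{\operatorname{res}}
\newcommand{\rra}{\rightrightarrows}

\title{Cluster Mutations as Lagrangian Bisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We give a short proof of the theorem of Li and Rupel which integrates generalized cluster varieties of type $\cA$ and $\cX$, real or complex, to symplectic groupoids.
  Up to a monomial change of coordinates, a cluster mutation is a Lagrangian bisection of the groupoid of its own chart.
  The groupoid mutations, their periodicity and their separation formulas all follow by conjugating with these bisections.

  In the complex case the groupoid mutations are multivalued and the union of the groupoid charts is not closed under multiplication.
  The same bisections resolve both problems and produce a global holomorphic symplectic groupoid.
\end{abstract}
\maketitle

\section{Introduction}
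The purpose of this paper is to give an elementary proof of the theorem of Li and Rupel \cite{LR18} on the symplectic groupoids of cluster varieties.
One argument covers both types of varieties, both ground fields and all three kinds of groupoid charts.

Cluster $\cA$-varieties come from the cluster algebras of Fomin and Zelevinsky \cite{FZ02}, and their compatible Poisson structures are due to Gekhtman, Shapiro and Vainshtein \cite{GSV10}.
Cluster $\cX$-varieties are due to Fock and Goncharov \cite{FG09a}, and exchange polynomials of higher degree to Chekhov and Shapiro \cite{CS14}.
Each of these spaces is a union of tori with log-canonical brackets, glued by mutations.

The symplectic double of Fock and Goncharov \cite{FG09b} brought symplectic groupoids \cite{Wei87} into this subject.
With geometric quantization in view, Li and Rupel extended the double to all the spaces above.
Their theorem has four parts (we use the numbering of the arXiv version of \cite{LR18}).
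\begin{enumerate}
  \item A log-canonical chart carries symplectic groupoids $\cG$ and $\cB$ and a Poisson groupoid $\cD$ (Theorems 3.7, 3.9 and 3.16).
  \item Mutations lift to explicit isomorphisms of these groupoids, and the map $\cA\to\cX$ lifts to comorphisms (Theorem 4.23 and Proposition 4.18).
  \item Iterated lifts are expressed by $\mathbf c$-vectors, $\mathbf g$-vectors and $F$-polynomials (Theorem 4.30).
  \item Periodicities of mutations are periodicities of the lifts, and the charts glue to groupoids over the cluster varieties (Proposition 4.25 and Definition 4.26).
\end{enumerate}
Their proof goes through Poisson sprays, blow-ups of groupoids, Hamilton's equations in six coordinate systems and the integration of Lie algebroid comorphisms.

We replace these tools by one observation.
A mutation is the time-one flow of a dilogarithm $h$ followed by a monomial map \cite{FG09b,GNR17}.
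The groupoid $\cG$ is a cotangent bundle, and the graph of $dh$ is a Lagrangian bisection of it.
So the nonlinear part of the mutation lifts to an inner automorphism, which in logarithmic coordinates just adds $dh(\text{target})-dh(\text{source})$ to the covector.

In Section~\ref{sec:generalities} we recall Lagrangian bisections and explain how a cocycle of them glues copies of a symplectic groupoid.
This is standard material on inner automorphisms \cite{CDW87,BW04} and Morita equivalence \cite{Xu91,MM03}, and we include the short proofs.

In Section~\ref{sec:local} we prove (1) by writing a single action groupoid in three coordinate systems.
This groupoid is an abelian case of constructions of Xu \cite{Xu93} and Zakrzewski \cite{Zak96}.
We then show that conjugation by a Lagrangian bisection is an average of the cotangent lift of its base map, as the cotangent path model of \cite{CF01,CF04} suggests.
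This one formula accounts for periodicity.

In Section~\ref{sec:mutations} we prove (2) and periodicity in Theorem~\ref{th:mutation} and Proposition~\ref{prop:ensemble}, (3) in Theorem~\ref{th:separation}, and the gluing in Theorem~\ref{th:global}.
For ordinary $\cX$-varieties there are close antecedents.
The fiber coordinates of the double are ratios of cluster variables \cite{FG09b}, and Allegretti related them to $F$-polynomials \cite{All14}.
Our cocycle is modeled on the torus bundle $\cA_{\mathrm{prin}}\to\cX$ of Gross, Hacking and Keel \cite{GHK15}.

Over $\RR$ we obtain (1)--(4) as stated in \cite{LR18}.
Over $\CC$ the lifts are multivalued and the union of the charts is not a groupoid, already in rank one (Remark~\ref{rem:example}), so (2) and (4) cannot be taken literally.
We prove all the formulas near the units and show that they become single-valued modulo an explicit group of periods.
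We then construct a true symplectic groupoid over the whole variety with these charts and these transition maps.
Only this last step needs Proposition~\ref{prop:gluing} and Lemma~\ref{le:periods}.
\bigskip

The following conventions are in force.
\begin{itemize}
  \item $\KK$ is $\RR$ or $\CC$, and $\KK_\times$ is $(0,\infty)$ or $\CC\setminus\{0\}$ accordingly. Maps are smooth or holomorphic accordingly.
  \item Manifolds need not be Hausdorff, since complex $\cX$-varieties need not be.
  \item For vector-valued functions we put $d\phi\wedge d\psi=\sum_i d\phi_i\wedge d\psi_i$.
  \item $Q^{-T}$ is the inverse transpose of a matrix $Q$, and $[b]_+=\max(b,0)$.
\end{itemize}

\section{Symplectic groupoids and Lagrangian bisections}
\label{sec:generalities}
Let $\Gamma\rra L$ be a Lie groupoid with source $\alpha$ and target $\beta$, so that $gg'$ is defined when $\alpha(g)=\beta(g')$.
We write $\Gamma|_U$ for the groupoid of arrows with both ends in an open set $U$.

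\begin{definition}
  We call $(\Gamma,\omega)$ a \emph{symplectic groupoid} if $\omega$ is a symplectic form and
  \begin{equation}
    \label{eq:multiplicative}
    (gg')^*\omega=g^*\omega+g'^*\omega
  \end{equation}
  for all pointwise composable maps $g,g'$ from a manifold to $\Gamma$.
  It \emph{integrates} a Poisson structure on $L$ if $\alpha$ is Poisson and $\beta$ is anti-Poisson.
\end{definition}

Condition \eqref{eq:multiplicative} says that the graph of multiplication is Lagrangian in $\Gamma\times\Gamma\times\overline\Gamma$.
A \emph{Poisson groupoid} has a Poisson structure for which this graph is coisotropic.
A \emph{comorphism} from $\Gamma_1\rra L_1$ to $\Gamma_2\rra L_2$ over $\rho:L_1\to L_2$ assigns to each $x\in L_1$ and each arrow $g$ starting at $\rho(x)$ an arrow from $x$ to a point of $\rho^{-1}(\beta(g))$, compatibly with units and products.

\begin{definition}
  A \emph{Lagrangian bisection} over an open set $U\subset L$ is a section $b:U\to\Gamma$ of $\alpha$ such that $b^*\omega=0$ and the \emph{base map} $\varphi_b=\beta\circ b$ is an open embedding.
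  Products and inverses are given by $(b'b)(x)=b'(\varphi_b(x))\,b(x)$ and $b^{-1}(\varphi_b(x))=b(x)^{-1}$.
\end{definition}

\begin{lemma}
  \label{le:conjugation}
  If $b,b'$ are Lagrangian bisections, then so are $b'b$ and $b^{-1}$, and
  \begin{equation}
    \label{eq:two-sided}
    g\longmapsto b'(\beta(g))\;g\;b(\alpha(g))^{-1}
  \end{equation}
  is a symplectomorphism between open subsets of $\Gamma$.
  For $b'=b$ it is an isomorphism of symplectic groupoids $c_b:\Gamma|_U\to\Gamma|_{\varphi_b(U)}$ covering $\varphi_b$.
  Moreover $c_{b'}\circ c_b=c_{b'b}$.
\end{lemma}
\begin{proof}
  By \eqref{eq:multiplicative}, $\omega$ pulls back to zero on the units and changes sign under inversion.
  So, again by \eqref{eq:multiplicative}, a factor $b^{\pm1}$ or $b'$ contributes nothing to the pullback of $\omega$ by a product.
  The map \eqref{eq:two-sided} is inverted by using the inverse bisections, and the remaining claims follow from associativity.
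\end{proof}

\begin{proposition}
  \label{prop:gluing}
  Let $\Gamma$ integrate $(L,\pi)$ and let $M$ be covered by countably many open copies $L_t$ of $L$.
  Suppose that the transition map from $L_t$ to $L_{t'}$ is the base map of a Lagrangian bisection $b_{t't}$ defined on the whole overlap, and that $b_{t''t'}b_{t't}=b_{t''t}$ on triple overlaps.
  Then the copies of $\pi$ glue to a Poisson structure on $M$.
  It is integrated by a symplectic groupoid $\cS\rra M$ with $\cS|_{L_t}=\Gamma$ and with transition maps $c_{b_{t't}}$.
\end{proposition}
\begin{proof}
  The transition maps are Poisson because they are covered by the isomorphisms $c_{b_{t't}}$.
  For each ordered pair of indices take a copy $\Gamma_{t't}$ of $\Gamma$, and regard $g\in\Gamma_{t't}$ as an arrow from $\alpha(g)\in L_t$ to $\beta(g)\in L_{t'}$.
  If these points also lie in $L_s$ and $L_{s'}$ respectively, identify $g$ with
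  \[b_{s't'}(\beta(g))\;g\;b_{st}(\alpha(g))^{-1}\in\Gamma_{s's}.\]
  These identifications are symplectic by Lemma~\ref{le:conjugation} and satisfy the cocycle condition.
  They define a symplectic manifold $\cS$ in which $\Gamma_{t't}$ is the open set of all arrows from $L_t$ to $L_{t'}$.
  Multiply $\Gamma_{t''t'}\times_L\Gamma_{t't}\to\Gamma_{t''t}$ as in $\Gamma$.
  This is well defined, since changing $t'$ inserts a factor and its inverse in the middle, while changing $t$ or $t''$ applies the identification to the product.
  Every axiom can now be read in a single copy of $\Gamma$.
\end{proof}

\section{Symplectic groupoids of log-canonical charts}
\label{sec:local}
Fix a skew-symmetric $m\times m$ matrix $\Pi$ and an open set $S\subset\KK^e$.
Give $L=\KK^m\times S$ the coordinates $(x,z)$ and the bracket $\{x_i,x_j\}=\Pi_{ij}x_ix_j$, with the $z_j$ as Casimirs.
On $L^\times=\KK_\times^m\times S$ put
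\[\chi=(\log x_1,\ldots,\log x_m,z_1,\ldots,z_e),\qquad \sharp=\Pi^T\oplus0:\KK^{m+e}\to\KK^{m+e}.\]
Over $\CC$ the logarithms are taken modulo $2\pi\ii$.
We identify $\xi\in\KK^{m+e}$ with the covector $\sum_i\xi_i\,d\chi_i$.

\begin{proposition}
  \label{prop:model}
  The space $\cG^\times=L^\times\times\KK^{m+e}$ is a symplectic groupoid integrating $L^\times$, with
  \[\alpha(\chi,\xi)=\chi,\qquad \beta(\chi,\xi)=\chi+\sharp\xi,\qquad (\chi+\sharp\xi,\xi')\,(\chi,\xi)=(\chi,\xi+\xi'),\]
  \[\omega=\omega(\chi,\xi)=d\chi\wedge d\xi+\tfrac12\,d(\sharp\xi)\wedge d\xi.\]
\end{proposition}
\begin{proof}
  This is the action groupoid of $\KK^{m+e}$ acting by translations.
  Since $\sharp$ is skew, $d(\sharp\xi)\wedge d\xi'$ is symmetric in $\xi$ and $\xi'$.
  Hence $\omega(\chi,\xi+\xi')=\omega(\chi,\xi)+\omega(\chi+\sharp\xi,\xi')$, which is \eqref{eq:multiplicative}.
  A product of more than $m+e$ of the $d\xi_i$ vanishes, so
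  \begin{equation}
    \label{eq:volume}
    \omega^{m+e}=(d\chi\wedge d\xi)^{m+e}
  \end{equation}
  and the closed form $\omega$ is symplectic.
  With the convention $\iota_{\{f,\cdot\}}\omega=df$, its brackets are
  \begin{equation}
    \label{eq:brackets}
    \{\chi_i,\chi_j\}=(\Pi\oplus0)_{ij},\qquad\{\xi_i,\chi_j\}=\delta_{ij},\qquad\{\xi_i,\xi_j\}=0.
  \end{equation}
  Thus $\alpha$ is Poisson and $\beta$ is anti-Poisson.
\end{proof}

The three groupoids of \cite{LR18} arise from three choices of fiber coordinates.
Put $a_j=-\xi_{m+j}$ and $\gamma_i=\exp(\sharp\xi)_i$, so that $\beta^*x_i=\gamma_ix_i$.
For $i\le m$ make one of the substitutions for $\xi_i$ listed below.
The last two columns rewrite the product $\xi+\xi'$ and the inverse $-\xi$ in the new coordinates.
\begin{equation}
  \label{eq:table}
  \renewcommand{\arraystretch}{1.4}
  \begin{array}{c|c|c|c|c}
    &\text{fiber coordinate}&\xi_i&\text{product}&\text{inverse}\\ \hline
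    \cG&p_i\in\KK&x_ip_i&p_i+\gamma_ip_i'&-p_i/\gamma_i\\
    \cB&u_i,\ \ 1+x_iu_i\in\KK_\times&\log(1+x_iu_i)&u_i+\gamma_i(1+x_iu_i)u_i'&-u_i/\big(\gamma_i(1+x_iu_i)\big)\\
    \cD&s_i\in\KK_\times&\log s_i&s_is_i'&1/s_i
  \end{array}
\end{equation}
Now let $x$ range over all of $\KK^m$.
Whenever $\cB$ or $\cD$ is considered over $\CC$ we take $\Pi$ integral, which is needed for $\beta$ to be single-valued.

\begin{theorem}
  \label{th:charts}
  The spaces $\cG$ and $\cB$ are symplectic groupoids integrating $L$, and $\cD$ is a Poisson groupoid over $L$ which is symplectic over $L^\times$.
  All three are source-connected and $\cG$ is source-simply-connected.
  The formulas $u_i=(e^{x_ip_i}-1)/x_i$ and $s_i=1+x_iu_i$ define morphisms of Poisson groupoids $\cG\to\cB\to\cD$.
\end{theorem}
\begin{proof}
  On the dense set $x_1\cdots x_m\ne0$ each space is a copy of $\cG^\times$ over each real orthant (with $\chi_i=\log|x_i|$), or in the complex case is $\cG^\times$ or its quotient by $2\pi\ii\ZZ^m$.
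  The structure maps and the two morphisms are visibly regular everywhere.
  The target is a submersion because it is the source composed with the inversion.

  On $\cG$ and $\cB$ the forms $d\xi_i$ are regular, and $d\chi_i\wedge d\xi_i$ equals $dx_i\wedge dp_i$ and $dx_i\wedge du_i/(1+x_iu_i)$ respectively.
  So $\omega$ extends, and it is nondegenerate by \eqref{eq:volume}.
  On $\cD$ the brackets \eqref{eq:brackets} give $\{s_i,x_j\}=\delta_{ij}s_ix_j$ and $\{s_i,s_j\}=0$, so the Poisson structure extends.
  All required identities, and the coisotropy of the graph of multiplication, follow from Proposition~\ref{prop:model} by continuity.
  Finally, the source fibers are products of intervals, lines and punctured complex lines, and those of $\cG$ are vector spaces.
\end{proof}

We write $\cB^\times$ and $\cD^\times$ for the restrictions to $L^\times$.
The maps $\cG^\times\to\cB^\times\to\cD^\times$ are the identity in the coordinates $(\chi,\xi)$.
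They are isomorphisms over $\RR$, and isomorphisms near the units over $\CC$.

A Lagrangian bisection of $\cG^\times$ has the form $b(\chi)=(\chi,f(\chi))$.
Writing $\Delta f=f\circ\beta-f\circ\alpha$, we have
\begin{equation}
  \label{eq:conjugation}
  \varphi_b(\chi)=\chi+\sharp f(\chi),\qquad c_b(\chi,\xi)=\big(\varphi_b(\chi),\,\xi+\Delta f\big).
\end{equation}
The next lemma recovers $c_b$ from $\varphi_b$ alone.

\begin{lemma}
  \label{le:average}
  Let $J$ be the Jacobian matrix of $\varphi_b$ in the coordinates $\chi$.
  If $b$ is defined along the segment $\chi+\theta\,\sharp\xi$, $0\le\theta\le1$, then
  \[\xi+f(\chi+\sharp\xi)-f(\chi)=\int_0^1J(\chi+\theta\,\sharp\xi)^{-T}\xi\;d\theta.\]
\end{lemma}
\begin{proof}
  Let $A$ be the Jacobian matrix of $f$, so that $J=1+\sharp A$ and $J^T=1-A^T\sharp$.
  On tangent vectors $X,Y$,
  \[0=b^*\omega(X,Y)=X^TAY-Y^TAX+(\sharp AX)^TAY=X^T(J^TA-A^T)Y.\]
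  Thus $J^TA=A^T$, and so $J^T(1+A\sharp)=J^T+A^T\sharp=1$.
  Now integrate $J^{-T}\xi=\xi+A\sharp\xi$ along the segment.
\end{proof}

\section{Bisection Perspective on Mutations}
\label{sec:mutations}
Let $\tilde B$ be an $m\times n$ integer matrix with upper $n\times n$ block $B$, and let $D=\diag(d_1,\ldots,d_n)$ be a matrix of positive integers with $DB$ skew-symmetric.
In type $\cA$ we also fix a skew-symmetric matrix $\Omega$ with $\tilde B^T\Omega=[D\ 0]$.
Type $\cX$ uses only $B$ and $D$.
Fix positive integers $r_1,\ldots,r_n$ and put
\[Z_k(w)=1+z_{k,1}w+\cdots+z_{k,r_k-1}w^{r_k-1}+w^{r_k},\qquad Z_k^*(w)=w^{r_k}Z_k(1/w).\]
The coefficients $z_{k,j}$ are the coordinates on $S$.
They are positive over $\RR$ and arbitrary over $\CC$.

\subsection{Bisections for Cluster Charts}
\label{sec:cluster charts}
A cluster chart is a space $L^\times$ as in Section~\ref{sec:local}, whose torus has dimension $n$ in type $\cX$ and $m$ in type $\cA$.
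We write $\bfe_i$ and $\bfe_{k,j}$ for the basis vectors corresponding to $\log x_i$ and $z_{k,j}$.

Fix a direction $k\le n$ and a sign $\varepsilon$.
Let $E$ be the $m\times m$ matrix which differs from the identity only in column $k$, and $\Phi$ the $n\times n$ matrix which differs from the identity only in row $k$, where
\[E_{kk}=\Phi_{kk}=-1,\qquad E_{ik}=[-\varepsilon r_kB_{ik}]_+,\qquad\Phi_{k\ell}=[\varepsilon r_kB_{k\ell}]_+\qquad(i,\ell\ne k).\]
Both are involutions.
If $\bar E$ is the upper left $n\times n$ block of $E$, then the usual mutation rule for matrices and the skew-symmetry of $DB$ read
\begin{equation}
  \label{eq:matrices}
  \tilde B'=E\tilde B\Phi,\qquad\Omega'=E^T\Omega E,\qquad D\Phi=\bar E^TD.
\end{equation}
It follows that $DB'=\Phi^TDB\Phi$ and $\tilde B'^T\Omega'=[D\ 0]$.
The following dictionary lets us treat both types at once.
Its last column is computed from the first two.
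\begin{equation}
  \label{eq:dictionary}
  \renewcommand{\arraystretch}{1.4}
  \begin{array}{c|c|c|c|c}
    &\Pi&\bfv_k&N&\sharp\bfv_k\\ \hline
    \cX&DB&\bfe_k&\Phi&d_k\sum_\ell B_{k\ell}\bfe_\ell\\
    \cA&\Omega&\tilde B\bfe_k&E&d_k\bfe_k
  \end{array}
\end{equation}
Let $y_k$ be the monomial with exponent $\bfv_k$, so that $y_k=x_k$ in type $\cX$ and $y_k=\prod_ix_i^{B_{ik}}$ in type $\cA$.
Extend $N$ to the Casimir directions by exchanging $\bfe_{k,j}$ with $\bfe_{k,j^*}$, where $j^*=r_k-j$, and fixing $\bfe_{\ell,j}$ for $\ell\ne k$.
Then $N^2=1$ and $\sharp'=N^T\sharp N$.
Therefore
\[\tau(\chi,\xi)=(N^T\chi,N\xi)\]
is an isomorphism of symplectic groupoids from $\cG^\times$ to the groupoid of the mutated chart.

Put $Z_k^\circ=Z_k$ if $\varepsilon=1$ and $Z_k^\circ=Z_k^*$ if $\varepsilon=-1$.
The Hamiltonian of \cite{FG09b,GNR17,LR18} and its differential $\eta=dh$ are
\begin{equation}
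  \label{eq:eta}
  h=-\frac{\varepsilon}{d_k}\int_0^{y_k^\varepsilon}\log Z_k^\circ(w)\,\frac{dw}{w},\qquad
  \eta=-\frac{\log Z_k^\circ(y_k^\varepsilon)}{d_k}\,\bfv_k-\frac{\varepsilon}{d_k}\sum_{j=1}^{r_k-1}\left(\int_0^{y_k^\varepsilon}\frac{w^{\varepsilon j-1}\,dw}{Z_k(w^\varepsilon)}\right)\bfe_{k,j}.
\end{equation}
The \emph{cluster mutation} is $\mu(\chi)=N^T(\chi+\sharp\eta)$.
By \eqref{eq:dictionary} this is the familiar map: it replaces $Z_k$ by $Z_k^*$ and is otherwise given by
\begin{align*}
  \cX:&\quad y_k'=y_k^{-1},\qquad y_\ell'=y_\ell\,y_k^{[\varepsilon r_kB_{k\ell}]_+}Z_k^\circ(y_k^\varepsilon)^{-B_{k\ell}}\quad(\ell\ne k);\\
  \cA:&\quad x_k'=x_k^{-1}Z_k^\circ(y_k^\varepsilon)\prod_ix_i^{[-\varepsilon r_kB_{ik}]_+},\qquad x_j'=x_j\quad(j\ne k).
\end{align*}
As usual, the identity $b=[b]_+-[-b]_+$ shows that mutation is independent of $\varepsilon$ and involutive.
Its domain is $\{Z_k(y_k)\ne0\}$, except that it is the whole chart when $\sharp\bfv_k=0$.
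Over $\RR$ it is always the whole chart.

\begin{lemma}
  \label{le:key}
  The section $\chi\mapsto(\chi,\eta)$ is a Lagrangian bisection of $\cG^\times$.
  Over $\CC$ this holds for every local branch of $\eta$ on $\{Z_k(y_k)\ne0\}$.
\end{lemma}
\begin{proof}
  We have $d\chi\wedge d\eta=-d(dh)=0$.
  Also $d(\sharp\eta)\wedge d\eta=0$, because $\eta$ takes values in $\KK\bfv_k+\ker\sharp$, on which the skew form defined by $\sharp$ vanishes.
  The base map $\chi+\sharp\eta$ fixes $y_k$ and $z$, on which alone $\eta$ depends, so it is inverted by $\chi-\sharp\eta$.
\end{proof}

\begin{definition}
  Attach charts $L_t^\times$ to the vertices of the $n$-regular labeled tree $\TT_n$ by mutating from a root $t_0$, and let $\mu^{t',t}$ be the composite of the mutations along the path from $t$ to $t'$.
  Let $V_{t't}\subset L_t^\times$ be the set where every step is defined, and let $U_{t't}\supset V_{t't}$ be the largest open set on which the birational map $\mu^{t',t}$ is an open embedding.
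  The \emph{cluster variety} $\cX$ or $\cA$ is obtained by gluing the charts along the sets $U_{t't}$, as in \cite[Proposition 2.4]{GHK15}.
\end{definition}

Over $\RR$ we have $V_{t't}=U_{t't}=L_t^\times$.
Gluing only along edges, as in \cite[Definition 4.8]{LR18}, amounts to using $V_{t't}$ in place of $U_{t't}$.
Everything below holds for either choice.

\subsection{Conjugation of Groupoid Charts}
\label{sec:groupoid charts}
Define the \emph{groupoid mutation} by
\[\tilde\mu=\tau\circ c_\eta.\]
Over $\RR$ it is defined on all of $\cG^\times\cong\cB^\times\cong\cD^\times$.
Over $\CC$, the statements of this subsection are read near the units, over the locus where none of the relevant $Z_k(y_k)$ vanishes, and the same branch of $\eta$ is used at both ends of an arrow.
The resulting identities persist under analytic continuation, and Section~\ref{sec:gluing} makes them global.

\begin{theorem}
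  \label{th:mutation}
  For each of $\cG^\times$, $\cB^\times$ and $\cD^\times$, the following hold.
  \begin{enumerate}
    \item The map $\tilde\mu$ is an isomorphism of symplectic groupoids covering $\mu$.
      With $W=\Delta\log Z_k^\circ(y_k^\varepsilon)$, it is given by
      \begin{align*}
        \cX:&\quad\xi_k'=-\xi_k+\sum_\ell[\varepsilon r_kB_{k\ell}]_+\xi_\ell+\frac{W}{d_k},\qquad\xi_\ell'=\xi_\ell\quad(\ell\ne k);\\
        \cA:&\quad\xi_k'=-\xi_k,\qquad\xi_j'=\xi_j+[-\varepsilon r_kB_{jk}]_+\xi_k-\frac{B_{jk}W}{d_k}\quad(j\ne k);\\
        \text{both}:&\quad a_{k,j}'=a_{k,j^*}+\frac{\varepsilon}{d_k}\int_{\alpha^*y_k^\varepsilon}^{\beta^*y_k^\varepsilon}\frac{w^{\varepsilon j^*-1}\,dw}{Z_k(w^\varepsilon)},\qquad a_{\ell,j}'=a_{\ell,j}\quad(\ell\ne k).
      \end{align*}
    \item A composite of groupoid mutations, taken with any signs, depends only on its base map $\phi$.
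      If $J_\phi$ is the Jacobian matrix of $\phi$ in the coordinates $\chi$, the composite is
      \begin{equation}
        \label{eq:average}
        (\chi,\xi)\longmapsto\left(\phi(\chi),\ \int_0^1J_\phi(\chi+\theta\,\sharp\xi)^{-T}\xi\;d\theta\right).
      \end{equation}
    \item If the sequence of mutations is a periodicity, so that $\phi$ permutes the coordinates, then the composite applies the same permutation to the fiber coordinates $p$, $u$, $s$ and $a$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The first claim follows from Lemmas~\ref{le:conjugation} and~\ref{le:key}.
  By \eqref{eq:conjugation} we have $\xi'=N(\xi+\Delta\eta)$, and the formulas are the entries of this vector.

  Each $\tau$ is an isomorphism of symplectic groupoids, so it carries Lagrangian bisections to Lagrangian bisections and intertwines their conjugations.
  Move all the $\tau$ in a composite to the left.
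  The composite becomes a single conjugation $c_b$ followed by a linear map $(\chi,\xi)\mapsto(Q^{-T}\chi,Q\xi)$.
  If $J$ is the Jacobian matrix of $\varphi_b$, then $J_\phi^{-T}=QJ^{-T}$, and (2) is Lemma~\ref{le:average}.

  In (3), $J_\phi=J_\phi^{-T}$ is a constant permutation matrix.
  So $\chi$ and $\xi$ are permuted alike, and hence so are the coordinates in \eqref{eq:table}.
\end{proof}

The substitutions \eqref{eq:table} turn part (1) into the six sets of formulas of \cite[Theorem 4.23]{LR18}, where the coordinates $p,u,s$ of type $\cX$ are called $q,v,t$.

\begin{remark}
  The freedom to choose $\varepsilon$ also explains the removable singularities of \cite[Remark 4.24]{LR18}.
  In type $\cA$, given $j\ne k$, choose $\varepsilon$ with $\varepsilon B_{jk}\ge0$.
  Then $\xi_j'=\xi_j-B_{jk}W/d_k$.
  If $B_{jk}\ne0$, then $x_j$ divides $y_k^\varepsilon$ and hence $W$.
  So $p_j'=\xi_j'/x_j$ and $u_j'=(e^{\xi_j'}-1)/x_j$ extend across $x_j=0$.
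\end{remark}

Extend $\tilde B$ by the identity in the Casimir directions.
The \emph{ensemble map} from a chart of type $\cA$ to the corresponding chart of type $\cX$ is then $\rho(\chi)=\tilde B^T\chi$.

\begin{proposition}
  \label{prop:ensemble}
  Assign to a point $\chi$ and an arrow $(\rho(\chi),\xi)$ the arrow $(\chi,\tilde B\xi)$.
  For each of $\cG^\times$, $\cB^\times$ and $\cD^\times$, this is a comorphism over $\rho$ which commutes with the groupoid mutations.
\end{proposition}
\begin{proof}
  The compatibility of $\Omega$ gives $\tilde B^T\sharp_\cA\tilde B=\sharp_\cX$.
  So $\rho$ is Poisson and sends the target of $(\chi,\tilde B\xi)$ to that of $(\rho(\chi),\xi)$.
  Units and products are respected by linearity.
  Since $h_\cA=h_\cX\circ\rho$, the chain rule and \eqref{eq:matrices} give
  \begin{equation}
    \label{eq:intertwine}
    \eta_\cA=\tilde B(\eta_\cX\circ\rho),\qquad N_\cA\tilde B=\tilde B'N_\cX,\qquad N_\cA\tilde B'=\tilde BN_\cX.
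  \end{equation}
  The first identity shows that $\rho$ and the comorphism commute with $c_\eta$, and the other two that they commute with $\tau$.
\end{proof}

Now follow a path $t_0,t_1,\ldots$ ending at $t$, with directions $k_i$, arbitrary signs $\varepsilon_i$ and matrices $\Phi_i$, $E_i$.
Put $C_t=\Phi_0\Phi_1\cdots$ and $G_t=E_0E_1\cdots$.
Define functions $F_{\ell;t}$ of the initial $y$ and $z$ as follows.
They start from $F_{\ell;t_0}=1$, and a step from $t$ to $t'$ in direction $k$ changes only the $k$-th one, to
\begin{equation}
  \label{eq:F}
  F_{k;t'}=F_{k;t}^{-1}\left(\prod_{\ell=1}^nF_{\ell;t}^{[-\varepsilon r_kB_{\ell k;t}]_+}\right)Z_{k;t}^\circ\left(\prod_{\ell=1}^ny_\ell^{\varepsilon C_{\ell k;t}}F_{\ell;t}^{\varepsilon B_{\ell k;t}}\right).
\end{equation}
In particular $F_{i;t}=1$ for $i>n$.
For the tropical signs these are the recursions defining the $\mathbf c$-vectors, $\mathbf g$-vectors and $F$-polynomials \cite{FZ07,Nak15,LR18}, and $C_t^{-1}$, $G_t^{-1}$ are the matrices $G_t^\vee$, $C_t^\vee$ of \cite{LR18}.
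We do not need this choice of signs.

\begin{theorem}
  \label{th:separation}
  The coordinates at $t$ are given in terms of those at $t_0$ by
  \begin{align*}
    \cX:&\quad y_{k;t}=\prod_{\ell=1}^ny_\ell^{C_{\ell k;t}}F_{\ell;t}^{B_{\ell k;t}},&\xi_{k;t}&=\sum_{\ell=1}^n(C_t^{-1})_{k\ell}\,\xi_\ell+\frac1{d_k}\,\Delta\log F_{k;t};\\
    \cA:&\quad x_{i;t}=F_{i;t}\prod_{j=1}^mx_j^{G_{ji;t}},&\xi_{i;t}&=\sum_{j=1}^m(G_t^{-1})_{ij}\,\xi_j+\sum_{\ell=1}^n\frac{B_{i\ell;t}}{d_\ell}\,\Delta\log F_{\ell;t}.
  \end{align*}
  In both types
  \[a_{\ell,j;t}=a_{\ell,j(0)}+\sum_{i:\,k_i=\ell}\frac{\varepsilon_i}{d_\ell}\int_{\alpha^*y_{\ell;t_i}^{\varepsilon_i}}^{\beta^*y_{\ell;t_i}^{\varepsilon_i}}\frac{w^{\varepsilon_ij(i)-1}\,dw}{Z_{\ell;t_i}(w^{\varepsilon_i})},\]
  where $j(i)$ is $j$ or $r_\ell-j$ according as the number of $i'\ge i$ with $k_{i'}=\ell$ is even or odd.
\end{theorem}
\begin{proof}
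  Start from $N_{t_0}=1$ and $f_{t_0}=0$.
  At each step put $N_{t'}=NN_t$ and $f_{t'}=N(f_t+\eta)$, where $\eta$ is regarded as a vector-valued function on the initial chart.
  One step sends $(\chi,\xi)$ to $\big(N^T(\chi+\sharp\eta),N(\xi+\Delta\eta)\big)$, and $\sharp'N=N^T\sharp$.
  So by induction
  \begin{equation}
    \label{eq:iterate}
    \chi_t=N_t^{-T}\chi+\sharp_tf_t,\qquad\xi_t=N_t\xi+\Delta f_t.
  \end{equation}
  In the torus directions $N_t$ is $C_t^{-1}$ in type $\cX$ and $G_t^{-1}$ in type $\cA$.

  In type $\cX$ we claim that $d_\ell f_{\ell;t}=\log F_{\ell;t}$.
  If this holds at $t$, then \eqref{eq:iterate} gives both formulas at $t$.
  Since $D\Phi=\bar E^TD$, the $k$-th entry of $Df_{t'}=\bar E^T(Df_t+D\eta)$ is then the logarithm of \eqref{eq:F}, and the other entries are unchanged.
  So the claim holds at $t'$.

  In type $\cA$, \eqref{eq:intertwine} gives $f_t^\cA=\tilde B_t(f_t^\cX\circ\rho)$.
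  Substitute this into \eqref{eq:iterate} and use $\sharp_t\tilde B_t\bfe_\ell=d_\ell\bfe_\ell$.
  The formula for $a$ is the last formula of Theorem~\ref{th:mutation}(1), iterated.
\end{proof}

With the tropical signs and the substitutions \eqref{eq:table}, this is \cite[Theorem 4.30]{LR18}.

\subsection{Gluing of Groupoid Charts}
\label{sec:gluing}
Over $\RR$ the proof is now complete.
The groupoid mutations are global isomorphisms, and by Theorem~\ref{th:mutation}(2) they satisfy every relation satisfied by the cluster mutations.
So the charts of each of the three kinds glue.
Over $\CC$ two more things must be dealt with.

\begin{remark}
  \label{rem:example}
  Take $\KK=\CC$, $n=r_1=1$, $\tilde B=(0,1)^T$ and $\Omega_{21}=d_1$.
  Then $\cA$ consists of two charts glued by $x_1x_1'=1+x_2$, and
  \[\xi_2'=\xi_2-\frac1{d_1}\log\frac{1+x_2e^{-d_1\xi_1}}{1+x_2}.\]
  A small loop in a source fiber around a zero of the numerator changes $\xi_2'$ by $\pm2\pi\ii/d_1$.
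  So $p_2'$ is multivalued, and so are $u_2'$ and $s_2'$ if $d_1>1$.
  Fixing the branch along the units, as in \cite[Remark 4.24]{LR18}, does not prevent this.

  Next, the groupoids of both charts are transitive.
  The first has an arrow from a point with $x_1'=0$ to a point of the overlap, and the second has an arrow from there to a point with $x_1=0$.
  The product of these arrows cannot lie in either chart.
\end{remark}

Proposition~\ref{prop:gluing} will supply the missing arrows.
To remove the multivaluedness we divide by the periods of $\eta$.
Over $\CC$, let $\Lambda\subset\cG_t^\times$ be the family of groups generated at each point by the vectors
\[\frac{2\pi\ii}{d_k}\,\bfv_k\qquad\text{and}\qquad\frac{2\pi\ii}{d_k}\sum_{j=1}^{r_k-1}\res_\zeta\left(\frac{w^{j-1}\,dw}{Z_k(w)}\right)\bfe_{k,j}\qquad\big(1\le k\le n,\ Z_k(\zeta)=0\big),\]
together with the vectors $2\pi\ii\,\bfe_i$ of the torus directions if $\Pi$ is integral.
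Over $\RR$, let $\Lambda=0$.
Put $\cS_t=\cG_t^\times/\Lambda$.
The quotient map factors through $\cB_t^\times$ and $\cD_t^\times$ whenever these are defined.

\begin{lemma}
  \label{le:periods}
  The quotient $\cS_t$ is a Hausdorff symplectic groupoid, and $\cG_t^\times\to\cS_t$ is a local isomorphism.
  Each $\tau$ descends to an isomorphism $\cS_t\to\cS_{t'}$, and each $\eta$ descends to a single-valued Lagrangian bisection of $\cS_t$ over $\{Z_k(y_k)\ne0\}$.
\end{lemma}
\begin{proof}
  Let $\KK=\CC$.
  The family $\Lambda$ is the direct sum of a constant discrete group $\Lambda_0$ in the torus directions and one family $\Lambda_k\subset\CC^{r_k-1}$ for each $k$.
  We identify $\CC^{r_k-1}/\Lambda_k$ with a generalized Jacobian of $\PP^1$, following the classical description \cite{Ser88}.
  Let $R=\CC[w]/(Z_k)$, and send $g\in R$ to the vector with entries $d_k^{-1}\sum_\zeta\res_\zeta(gw^{j-1}dw/Z_k)$, $1\le j<r_k$.
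  Computing at infinity, this vector is holomorphic in $z$, vanishes for constant $g$, and has nonzero entry $j=r_k-\deg g$ if $0<\deg g<r_k$.
  So we have identified $R/\CC$ with $\CC^{r_k-1}$.
  The map $\exp:R\to R^\times$ is a surjective local biholomorphism.
  Its kernel is generated by $2\pi\ii$ times the idempotents attached to the roots, and these go to the generators of $\Lambda_k$.
  Hence $\CC^{r_k-1}/\Lambda_k=R^\times/\CC_\times$, and as $z$ varies these groups form an open subset of $S\times\PP^{r_k-1}$.
  Thus $\cS_t$ is a Hausdorff manifold and the quotient map is a local biholomorphism.

  The groupoid structure descends because $\Lambda$ depends only on $z$ and because, by \eqref{eq:dictionary}, the vectors of $\sharp\Lambda$ have entries in $2\pi\ii\ZZ$.
  Translation by a local section $\lambda(z)$ of $\Lambda$ changes $\omega$ by $d\chi\wedge d\lambda$, so $\omega$ descends if $\lambda$ is a closed $1$-form.
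  At a simple root, differentiating $Z_k(\zeta)=0$ gives
  \[\sum_j\res_\zeta(w^{j-1}dw/Z_k)\,dz_{k,j}=-d\log\zeta.\]
  So $\lambda$ is closed where all roots are simple, and everywhere by continuity.

  By \eqref{eq:matrices} we have $\Phi D^{-1}=D^{-1}\bar E^T$ and $E\tilde BD^{-1}=\tilde B'D^{-1}\bar E^T$.
  As $N$ and $\bar E$ are integral involutions, $N\Lambda_0=\Lambda_0'$.
  The substitution $w\mapsto1/w$ turns $w^{j-1}dw/Z_k$ into $-w^{j^*-1}dw/Z_k^*$, so $N\Lambda_k=\Lambda_k'$, while the other $\Lambda_\ell$ are unchanged.
  Hence $\tau$ descends.
  Finally, two branches of $\eta$ in \eqref{eq:eta} differ by an element of $\Lambda$, by the residue theorem and, when $\varepsilon=-1$, the same substitution.
\end{proof}

The proofs in Section~\ref{sec:groupoid charts} now apply to the groupoids $\cS_t$ with no restriction to a neighborhood of the units.
So all formulas there hold modulo $\Lambda$ wherever they are defined.

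\begin{theorem}
  \label{th:global}
  Let $M$ be a generalized cluster variety of type $\cA$ or $\cX$ over $\RR$ or $\CC$.
  Then $M$ is integrated by a source-connected symplectic groupoid $\cS\rra M$ with $\cS|_{L_t^\times}=\cS_t$ for all $t$, whose transition maps are the iterated groupoid mutations.
  Over $\RR$ we have $\cS_t=\cG_t^\times\cong\cB_t^\times\cong\cD_t^\times$, and $\cS$ is source-simply-connected.
\end{theorem}
\begin{proof}
  The real case was settled above, so let $\KK=\CC$.
  Direct the edges of $\TT_n$ away from $t_0$, choose a sign on each, and use the maps $\tau$ to identify every $\cS_t$ with $\Gamma=\cS_{t_0}$.
  Each edge now carries a Lagrangian bisection of $\Gamma$, whose base map is the cluster mutation and whose conjugation is the groupoid mutation.
  If $\sharp\bfv_k=0$, both of these maps are the identity and we use the unit bisection instead.
  Give reversed edges the inverse bisections, and let $b_{t't}$ be the product along the path from $t$ to $t'$.
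  It is defined on $V_{t't}$, and the cocycle condition holds on a dense open set because $\TT_n$ is a tree.

  We must extend $b_{t't}=(\chi,f)$ to $U_{t't}$.
  Every step preserves each orbit $\{\chi+\sharp\xi\}$ of $\Gamma$.
  On an orbit $z$ is constant, while $y_k$ is nonconstant if $\sharp\bfv_k\ne0$.
  So every step restricts to a biholomorphism between dense open subsets of the orbit, and $V_{t't}$ meets each orbit in a dense subset.
  Given $\chi_0\in U_{t't}$, we may therefore choose $\xi$ so that the segment from $\chi_0$ to $\chi_0+\sharp\xi$ lies in $U_{t't}$ and ends in $V_{t't}$.
  Let $J$ be the Jacobian matrix of the transition map.
  Lemma~\ref{le:average}, applied to local branches of $f$, gives
  \[f(\chi)=f(\chi+\sharp\xi)+\xi-\int_0^1J(\chi+\theta\,\sharp\xi)^{-T}\xi\;d\theta\pmod\Lambda\]
  for all $\chi$ near $\chi_0$ whose segment lies in $V_{t't}$.
  Such $\chi$ are dense, since the complement of $V_{t't}$ has real codimension at least two.
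  The right side is holomorphic near $\chi_0$, so it extends $f$.

  By continuity the extended sections are Lagrangian, have the transition maps as base maps, and satisfy the cocycle condition.
  Proposition~\ref{prop:gluing} now gives $\cS$.
  The source fiber of $\cS$ at a point of $L_t^\times$ is the union over $t'$ of connected source fibers of the $\Gamma_{t't}$.
  Each of these meets the one with $t'=t$, because every orbit meets $V_{tt'}$.
  So $\cS$ is source-connected.
\end{proof}

\begin{remark}
  Over $\CC$, if all $d_k$ and $r_k$ equal $1$ and $\Pi$ is integral, then $\cS_t=\cD_t^\times\cong\cB_t^\times$.
  The space glued from these charts in \cite{LR18} is then the dense open subset $\bigcup_t\Gamma_{tt}$ of $\cS$.
  In type $\cX$ with all $r_k=1$ and arbitrary $D$, the chart $\cS_t$ is the torus with coordinates $y_k$ and $s_k^{d_k}$.
  These are the coordinates of the symplectic double of \cite{FG09b}; see \cite[Remark 4.19]{LR18}.
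\end{remark}

\end{document}
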